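\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\overline{\mathcal M}}
\newcommand{\hSigma}{\widehat\Sigma}
\newcommand{\hlambda}{\widehat\lambda}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\hC}{\widehat C}
\newcommand{\tC}{\widetilde C}
\newcommand{\tA}{\widetilde A}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title[Discriminant and Hodge classes via ordered roots]
{Discriminant and Hodge classes of Hitchin's covers via ordered roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Basok's formulas for the classes of the ``boundary'', the ``Maxwell stratum'' and the ``caustic'' on the moduli space of Hitchin's spectral covers, and correct a misprinted sign. Once the roots of the spectral polynomial are ordered, each of these divisors is the image of a transversal intersection of two hypersurfaces, and one computation gives all three classes. We also obtain Basok's relation between the two Hodge classes directly, without using these formulas.
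\end{abstract}

\maketitle

\section{Introduction}

A point of the base of the $\mathrm{GL}(n,\CC)$ Hitchin system~\cite{Hitchin} on a curve $\Sigma$ is a polynomial
\begin{equation*}
P(t,x)=t^n+q_1(x)t^{n-1}+\dots+q_n(x),\qquad q_j\in H^0(\Sigma,\omega_\Sigma^{j}).
\end{equation*}
Its zeros in the total space of $\omega_\Sigma$ form the \emph{spectral cover} $\hSigma\to\Sigma$. Let $X=P\overline{\mathfrak M}{}_g^{(n)}$ be the moduli space of pairs $(\Sigma,[P])$, where $\Sigma$ is a stable curve of genus $g$ and $(q_1,\dots,q_n)\neq0$ is taken modulo the action $q_j\mapsto\xi^jq_j$ of $\CC^*$. We write $\phi$ for the tautological class of this quotient, and $\lambda$, $\delta$ for the pullbacks of the Hodge class and of the total boundary class of $\cM_g$.

The cover is branched at the zeros of the discriminant $W$ of $P$. Over a double zero of $W$ on a smooth curve $\Sigma$, its ramification is of one of three types:

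\smallskip
(b) \textbf{``Boundary''}: two unramified sheets cross in a node of $\hSigma$.

(m) \textbf{``Maxwell stratum''}: two smooth points of ramification index $2$.

(c) \textbf{``Caustic''}: one smooth point of ramification index $3$.
\smallskip

\noindent Let $D_b,D_m,D_c\subset X$ be the closures of the corresponding loci, with reduced structure. Korotkin and Zograf introduced them as the components of the divisor $D_W$ where $W$ has a multiple zero, and used the Bergman tau function to prove the following.

\begin{thma}[\cite{KZ}]\label{thm:KZ}
The divisor $D_W=D_b+2D_m+3D_c$ has the class
\[
n(n-1)\Bigl((n^2-n+1)(12\lambda-\delta)-2(g-1)(2n^2-2n+1)\phi\Bigr).
\]
\end{thma}

An analogue for $\mathrm{Sp}(2n)$ is due to Baker~\cite{Baker}. Basok~\cite[Theorem~2]{Basok} refined Theorem~\ref{thm:KZ} by finding the class of each component. Our main purpose is to give a simpler proof of this refinement. We do not use Theorem~\ref{thm:KZ} or any result of~\cite{Basok}.

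\begin{thma}\label{thm:main}
For $n\geq3$ and $g\geq1$, one has in $\Pic(X)\otimes\mathbb Q$
\begin{align*}
[D_b]&=n(n-1)\Bigl((n+1)(12\lambda-\delta)-2(g-1)(2n+1)\phi\Bigr),\\
[D_m]&=\frac{n(n-1)(n-2)(n-3)}{2}\Bigl(12\lambda-\delta-4(g-1)\phi\Bigr),\\
[D_c]&=n(n-1)(n-2)\Bigl(12\lambda-\delta-4(g-1)\phi\Bigr).
\end{align*}
\end{thma}

The arXiv text of~\cite{Basok} has $+4(g-1)\phi$ in the second line. This is a misprint. For $n\geq4$ and $g\geq2$ it contradicts Theorem~\ref{thm:KZ}, and it would give the effective divisor $D_m$ negative degree on every curve in a fiber of $X\to\cM_g$.

We also reprove~\cite[Theorem~3]{Basok}, which expresses the Hodge class $\hlambda$ of the family of spectral curves (see Section~\ref{sec:hodge} for its definition).

\begin{thma}\label{thm:hodge}
For $n\geq3$ and $g\geq1$, one has in $\Pic(X)\otimes\mathbb Q$
\[
\hlambda=n(2n^2-1)\lambda-\frac{n(n-1)(4n+1)(g-1)}{6}\phi-\frac{n(n^2-1)}{6}\delta.
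\]
\end{thma}

The proof of Theorem~\ref{thm:main} in~\cite{Basok} works with the coefficients of $P$. It relies on the normalization of the discriminant hypersurface and on a technical expansion of the discriminant near a polynomial with a double root. We work with the roots $v_1,\dots,v_n$ of $P(\cdot,x)$ instead. The three degenerations are then given by $v_1=v_2$ together with, respectively,
\[
\partial_xP(v_1,x)=0,\qquad v_3=v_4,\qquad v_2=v_3.
\]
All these equations turn out to be coordinate functions. So each class is the pushforward of a product of two first Chern classes, divided by a number of orderings, and no computation with the discriminant is needed. The same coordinates prove the transversality and the degree counts, whose counterparts are only asserted in~\cite{Basok}. Theorem~\ref{thm:hodge} is deduced in~\cite{Basok} from Theorem~\ref{thm:main}, the self-intersection of the ramification divisor and a count of nodes. We use none of the three.

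From~\cite{Basok} we keep the plan of pushing forward zero loci with the help of Mumford's formula, and the use of $\partial_xP$ to detect nodes. The space of orderings is the cameral cover of Donagi~\cite{Donagi}; characteristic classes of such covers are studied in~\cite{Dewey}. Parametrizing polynomials with multiple roots by their roots is a classical device, see~\cite{FNR}. For the caustic and the Maxwell stratum in Hurwitz spaces see~\cite{KL}.

Section~\ref{sec:roots} contains two lemmas about polynomials on a fixed curve. Section~\ref{sec:covers} introduces the universal cameral cover. Theorems~\ref{thm:main} and~\ref{thm:hodge} are proved in Sections~\ref{sec:components} and~\ref{sec:hodge}. Unless stated otherwise $g\geq2$; the case $g=1$ is treated at the end of each of these two proofs. For $n=3$ the locus $D_m$ is empty and its formula is trivial, so the index $m$ is then to be omitted.

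\section{Monic polynomials with ordered roots}\label{sec:roots}

Let $x$ be a smooth point of a stable curve $\Sigma$. A local coordinate $z$ at $x$ turns the $q_j$ into functions. We denote $\partial/\partial z$ by a dot and $\partial/\partial t$ by a prime. An \emph{ordering} is a point $v\in\CC^n$ with $P(t,x)=\prod_i(t-v_i)$, that is,
\begin{equation}\label{eq:vieta}
q_j(x)=(-1)^je_j(v),\qquad j=1,\dots,n,
\end{equation}
where $e_j$ are the elementary symmetric polynomials. Put
\[
u=v_1-v_2,\qquad u_b=\dot P(v_1,x),\qquad u_m=v_3-v_4,\qquad u_c=v_2-v_3.
\]
We call $P$ \emph{degenerate at $x$} if $u=u_s=0$ for some ordering and some $s\in\{b,m,c\}$.

Consider a space of polynomials $A=A_1\times\dots\times A_n$, where $A_j$ is an affine subspace of $H^0(\Sigma,\omega_\Sigma^j)$. We call $A$ \emph{free at $x$} if the map
\[
A\to\CC^n,\qquad P\mapsto\bigl(q_2(x),\dots,q_n(x),\dot q_n(x)\bigr)
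\]
is onto. Let $\tA_x\subset A\times\CC^n$ be the subscheme defined by~\eqref{eq:vieta}.

\begin{lemma}\label{lem:coordinates}
If $A$ is free at $x$, then $\tA_x\simeq\CC^{\dim A}$, and the functions $v_1-v_2,\dots,v_{n-1}-v_n,u_b$ are part of a global coordinate system on $\tA_x$. In particular, the polynomials degenerate at $x$ have codimension $2$ in $A$.
\end{lemma}

\begin{proof}
Choose affine coordinates on the factors $A_j$ which include $q_2(x),\dots,q_n(x)$, $\dot q_n(x)$, and also $q_1(x)$ unless it is constant. Equations~\eqref{eq:vieta} eliminate the coordinates $q_j(x)$ in favor of $v$, which ranges over $\CC^n$ or over a hyperplane $\sum v_i=\mathrm{const}$. In both cases the differences $v_i-v_{i+1}$ are independent affine coordinates there. Finally,
\[
u_b=\dot q_n(x)+\sum_{j<n}\dot q_j(x)v_1^{n-j}.
\]
The sum does not involve the coordinate $\dot q_n(x)$, so $u_b$ can replace this coordinate.
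\end{proof}

\begin{lemma}\label{lem:onepoint}
Let $\Sigma$ be smooth, and let $A$ consist of all polynomials with the same $1$-jet at $x$ as a given one. Then $\ddot q_n(x)$ is not constant on $A_n$, and a general $P\in A$ is not degenerate at any point $y\neq x$.
\end{lemma}

\begin{proof}
Here $A_j$ is a translate of $H^0(\omega_\Sigma^j(-2x))$. For $j\geq2$ this space is non-zero, since it contains the $j$-th power of any $1$-form vanishing at $x$. The bundle $\omega_\Sigma^n(-2x)$ has degree at least $6g-8\geq2g$, so it has no base points. This gives the first claim. The bundle also defines a non-constant map to a projective space, which is an immersion outside a finite set. Hence $A$ is free at all $y$ outside a finite set $F$.

By Lemma~\ref{lem:coordinates}, the polynomials degenerate at some $y\notin F$ form a set of dimension at most $(\dim A-2)+1$. If $y\in F\setminus\{x\}$, the absence of base points lets us change $q_n(y)$ arbitrarily while $q_1,\dots,q_{n-1}$ stay fixed. So $P(\cdot,y)$ has simple roots for a general $P\in A$.
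\end{proof}

\section{Space of cameral covers}\label{sec:covers}

Let $\nu$ be the universal curve over $\cM_g$. The space $X$ is the quotient by $\CC^*$ of the complement of the zero section in the vector bundle $\bigoplus_{j=1}^n\nu_*\omega_\nu^j$. It is a smooth Deligne--Mumford stack. Let $\cL$ be its tautological line bundle, so that $\phi=c_1(\cL)$, and let $\pi:C\to X$ be the pullback of the universal curve. Omitting pullbacks from the notation, put
\[
E=\omega_\pi\otimes\cL^{-1},\qquad\psi=c_1(\omega_\pi),\qquad h=c_1(E)=\psi-\phi.
\]
Since $q_j$ has weight $j$, it is a section of $E^j$ on $C$. Mumford's formula $\pi_*\psi^2=12\lambda-\delta$ (see~\cite[\S5]{Mumford}) and the equality $\pi_*\psi=2g-2$ give
\begin{equation}\label{eq:push}
\pi_*h^2=12\lambda-\delta-4(g-1)\phi,\qquad
\pi_*(h\psi)=12\lambda-\delta-2(g-1)\phi.
\end{equation}

Removing a closed set of codimension $2$ does not change $\Pic(X)\otimes\mathbb Q$. \emph{From now on we keep only those points of $X$ where $\Sigma$ has at most one node and $W$ does not vanish at the node.} The second condition removes a proper closed subset of each boundary divisor. Indeed, $\omega_\Sigma^n$ is very ample for $n\geq3$ on every stable curve~\cite[Theorem~1.2]{DM}, so there is a polynomial $t^n+q_n$ with $q_n\neq0$ at the node.

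Equations~\eqref{eq:vieta} define the \emph{cameral cover} $\tC$ in the total space of $E^{\oplus n}$. Locally $\tC\to C$ is a pullback of $\CC^n\to\CC^n/S_n$, so it is finite and flat of degree $n!$. Denote by $f:\tC\to X$ the projection, which is proper.

The differences $u,u_m,u_c$ are sections of $E$ on $\tC$. The zero scheme $R$ of $u$ lies over zeros of $W$, hence over smooth points of the fibers of $\pi$. On $R$ the expression $u_b=\sum_jv_1^{n-j}\,dq_j$, computed in a local frame of $E$ with $d$ taken along the fibers, is a section of $E^n\otimes\omega_\pi$. Indeed, a change of frame replaces $v_i$, $q_j$ by $av_i$, $a^jq_j$, and so it replaces $u_b$ by
\[
a^nu_b+a^{n-1}\bigl(nP(v_1)-v_1P'(v_1)\bigr)\,da,
\]
while $P(v_1)=P'(v_1)=0$ on $R$. Thus we have three closed substacks
\[
Z_s=\{u=u_s=0\}\subset\tC,\qquad s\in\{b,m,c\}.
\]

\begin{lemma}\label{lem:classes}
Each $Z_s$ is smooth and irreducible of codimension $2$, its general point lies over a smooth curve, and
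\[
[Z_b]=h(nh+\psi),\qquad[Z_m]=[Z_c]=h^2.
\]
\end{lemma}

\begin{proof}
Let $U$ be the smooth irreducible stack of pairs $(\Sigma,x)$, where $\Sigma$ is a stable curve with at most one node and $x$ is a smooth point. The full space $A=\bigoplus_jH^0(\omega_\Sigma^j)$ is free at $x$. Indeed, $\omega_\Sigma^n$ is very ample, and some section of $\omega_\Sigma$ is non-zero at $x$, because each component of the normalization of $\Sigma$ has positive genus.

The spaces $\tA_x$ form a flat family over $U$, as it is a finite flat cover of a vector bundle. By Lemma~\ref{lem:coordinates} this family is smooth, and $u,u_s$ are two of the coordinates on each fiber. So they vanish transversally, and their common zero locus is smooth over $U$ with irreducible fibers. It is therefore smooth and irreducible. The stack $Z_s$ is the quotient of a dense open subset of this locus by $\CC^*$. By transversality, $[Z_s]$ is the product of the first Chern classes of the line bundles in which $u$ and $u_s$ take values.
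\end{proof}

\section{Classes of the components of the discriminant locus}\label{sec:components}

\begin{lemma}\label{lem:degrees}
The map $f$ sends $Z_s$ onto $D_s$ and is generically finite there, of degree $(n-2)!$, $2(n-4)!$, $(n-3)!$ for $s=b,m,c$ respectively.
\end{lemma}

\begin{proof}
Let $(\Sigma,x,P,v)$ represent a general point of $Z_s$; in particular, $\Sigma$ is smooth. By Lemma~\ref{lem:coordinates} the only coincidences among the $v_i$ are the imposed ones, and $\dot P(v_1,x)\neq0$ if $s=m$ or $c$. For $s=m$ we also have $\dot P(v_3,x)\neq0$ by symmetry. So for $s=m,c$ the curve $\hSigma$ is smooth over $x$, and the ramification is of type~$s$.

The equations of $Z_s$ involve only the $1$-jet of $P$ at $x$, so we may apply Lemma~\ref{lem:onepoint} without leaving $Z_s$. It shows that $x$ is the only point where $P$ is degenerate. For $s=b$ it also shows that the Hessian $P''\ddot P-(\dot P')^2$ is non-zero at $(v_1,x)$, since $P''\neq0$ there and $\ddot q_n(x)$ can be varied with the other terms fixed. So $\hSigma$ has a node, and the ramification is of type~$b$.

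Thus $f(Z_s)\subset D_s$. Conversely, at a point of type $s$ some ordering satisfies $u=u_s=0$. As $f(Z_s)$ is closed, it equals $D_s$.

Since $x$ is unique, the fiber of $Z_s\to D_s$ through our point consists of the orderings at $x$ with $u=u_s=0$. The simple roots, of which there are $n-2$, $n-4$ or $n-3$, may come in any order, and for $s=m$ the two double roots may be interchanged. As $Z_s$ is reduced, this count is the degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $f_*$ to the classes of Lemma~\ref{lem:classes}. Since $\tC\to C$ has degree $n!$, Lemma~\ref{lem:degrees} and the projection formula give
\begin{align*}
(n-2)!\,[D_b]&=n!\,\pi_*(nh^2+h\psi),\\
2(n-4)!\,[D_m]&=n!\,\pi_*h^2,\\
(n-3)!\,[D_c]&=n!\,\pi_*h^2.
\end{align*}
Substituting~\eqref{eq:push} proves the theorem for $g\geq2$.

For $g=1$ the base is, as usual, $\cM_{1,1}$, where $12\lambda=\delta$. So the right-hand sides in the theorem vanish. The bundle $\omega_\Sigma$ is trivial, so $W$ has no isolated zeros and the three loci are empty.
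\end{proof}

\section{The Hodge class of the spectral curves}\label{sec:hodge}

Let $\hC$ be the hypersurface $P=0$ in the total space of $E$, with the projections $p:\hC\to C$ and $\hpi=\pi\circ p$. The Hodge class of this family is
\[
\hlambda=c_1(R\hpi_*\cO_{\hC}).
\]

For $g\geq2$ this is the class considered in~\cite{Basok}, namely the pullback of the Hodge class of $\cM_{\widehat g}$, where $\widehat g=n^2(g-1)+1$. By Serre duality it suffices to check that $\hSigma$ is stable outside codimension $2$ in $X$. The cover is \'etale over a node of $\Sigma$. Other singular points of $\hSigma$ occur only along $f(Z_b)=D_b$, and at a general point of $D_b$ there is just one node, by the proof of Lemma~\ref{lem:degrees}. The dualizing sheaf of $\hSigma$ is $p^*\omega_\Sigma^n$ by adjunction, so it is ample. Finally, $\hSigma$ is connected, since $h^0(\cO_{\hSigma})=1$ by~\eqref{eq:split} below.

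For $g=1$ a general $\hSigma$ consists of $n$ disjoint copies of $\Sigma$. There is then no map to $\cM_{\widehat g}$, and the displayed formula serves as the definition of $\hlambda$.

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
Since $P$ is monic, the powers $1,t,\dots,t^{n-1}$ form a local basis of $p_*\cO_{\hC}$. This gives the standard splitting (cf.~\cite{BNR})
\begin{equation}\label{eq:split}
p_*\cO_{\hC}=\bigoplus_{j=0}^{n-1}E^{-j}.
\end{equation}
For a line bundle $M$ on $C$ with $\mu=c_1(M)$, the Grothendieck--Riemann--Roch formula reads $c_1(R\pi_*M)=\lambda+\frac12\pi_*(\mu^2-\mu\psi)$. Summing it over $\mu=-jh$ and using~\eqref{eq:push}, we get
\begin{align*}
\hlambda&=n\lambda+\frac{n(n-1)(2n-1)}{12}\,\pi_*h^2+\frac{n(n-1)}{4}\,\pi_*(h\psi)\\
&=n\lambda+\frac{n(n^2-1)}{6}(12\lambda-\delta)-\frac{n(n-1)(4n+1)(g-1)}{6}\,\phi,
\end{align*}
which is the required formula. The computation is also valid for $g=1$. There $h$ and $\psi$ are pulled back from $X$, so both sides of each equality in~\eqref{eq:push} are zero.
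\end{proof}

\end{document}
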